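\documentclass[12pt]{article}
\usepackage[margin=2.5cm]{geometry}
\usepackage{amsmath,amssymb,amsthm}

\newtheorem{theorem}{Theorem}
\newtheorem{lemma}[theorem]{Lemma}
\DeclareMathOperator{\Tr}{Tr}
\DeclareMathOperator{\err}{err}
\newcommand{\E}{\mathbf{E}}
\newcommand{\one}{\mathbf{1}}
\newcommand{\eps}{\epsilon}
\newcommand{\algbox}[2]{\begin{center}\fbox{\parbox{5.6in}{\small #1:\par #2}}\end{center}}

\title{Approximating the Spectrum of a Graph\\ by Counting and Sorting}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
The eigenvalues of the normalized Laplacian of a graph form a distribution on $[0,2]$.
Cohen-Steiner, Kong, Sohler and Valiant showed that this distribution can be learned to earth
mover distance $\eps$ with $\exp(O(1/\eps))$ time and random walk steps, however large the
graph is. We give a short, self-contained proof of their theorem. The algorithm estimates the
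fraction of eigenvalues below each of $O(1/\eps)$ thresholds by an explicit linear combination
of return frequencies, and then sorts the estimates. The analysis rests on the Taylor series of
one fixed function. It uses no moment comparison theorem, Jackson theorem, Chebyshev
polynomials, transport duality or linear programming.
\end{abstract}

\section{Introduction}

Let $G$ be an undirected graph on $n$ nodes, with adjacency matrix $A$ and diagonal degree
matrix $D$. We assume that no node is isolated, so that the normalized Laplacian
$L=I-D^{-1/2}AD^{-1/2}$ is defined. Its eigenvalues $0=\lambda_1\le\dots\le\lambda_n\le2$
record how well connected $G$ is and how quickly random walks on it mix~\cite{C97}.

Cohen-Steiner, Kong, Sohler and Valiant~\cite{CKSV18} discovered that the overall shape of this
list can be found in time independent of $n$. One half of their argument is immediate: return
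probabilities of random walks are moments of the spectrum of the walk. The work lies in the
other half, which turns noisy moments into a distribution by means of a linear program and a
theorem imported from approximation theory. This leads to the question considered here:
\emph{Can the spectrum be read off from the return frequencies directly, using only elementary
calculus?}

\subsection{Our results}

We show that it can, and obtain a simpler proof of the main theorem of~\cite{CKSV18}.

\begin{theorem}\label{thm:main}
Let $0<\eps\le1$. Suppose that we can draw a uniformly random node of $G$, and a uniformly random
neighbor of any given node. With $\exp(O(1/\eps))$ queries and running time, we can compute a
distribution on $O(1/\eps)$ points of $[0,2]$ such that, with probability at least
$1-e^{-5/\eps}>2/3$:
\begin{enumerate}
\item its earth mover distance from the spectral distribution of $L$ is at most $\eps$;
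\item given $n$, it can be expanded in $O(n+1/\eps)$ arithmetic operations into a sorted vector
$\widetilde\lambda\in[0,2]^n$ with $\|\widetilde\lambda-\lambda\|_1\le\eps n$.
\end{enumerate}
\end{theorem}

As in~\cite{CKSV18}, the result is proved for stochastic matrices with real eigenvalues
(Theorem~\ref{thm:stoch}) and then specialized to graphs. We choose constants to keep the proof
short, and make no claim of practical efficiency.

The idea is to count eigenvalues with a smoothed step function. We use a single function $\Phi$
that differs from the unit step by $O(|z|^{-3})$ and whose Taylor coefficients are dominated by
those of $e^{4z}$. Rescaled by a factor $k=\Theta(1/\eps)$, it counts eigenvalues at resolution
$1/k$. The bound on its coefficients shows both that $O(k)$ Taylor terms suffice and that
sampling errors are magnified by only $e^{O(k)}$. The estimated counts need not be monotone, but
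sorting repairs this. In particular, we never have to find a distribution with prescribed
moments, or to approximate an arbitrary Lipschitz function.

\subsection{Related work}

The proof in~\cite{CKSV18} fits a distribution to the estimated moments by a linear program on an
exponentially fine grid. It then applies the inequality of Kong and
Valiant~\cite[Proposition~1]{KV17}, which bounds the earth mover distance between two
distributions in terms of their moments. That inequality in turn comes from
Kantorovich--Rubinstein duality, a constructive form of Jackson's theorem on Lipschitz functions,
and a bound on the coefficients of the approximating polynomials. From~\cite{CKSV18} we retain
the random walk estimator and the averaging step that produces a vector of length $n$.

Later work gave sharper inequalities for Chebyshev moments~\cite{BKM22,MMRS24}, as well as
analyses of the kernel polynomial method, which needs no optimization
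step~\cite{BKM22,MMSUW26}. These offer other routes to Theorem~\ref{thm:main} once the Chebyshev
polynomials are expanded in monomials, but they too rely on duality and a Jackson theorem. The
exponential dependence on $1/\eps$ is necessary. This was shown for random walks on weighted
graphs in~\cite{JMSS23}, and for general local queries to unweighted graphs in~\cite{LLY26}.

The closest argument to ours is that of Rigollet and Weed~\cite[Theorem~4]{RW19}. They prove a
moment comparison inequality, for all Wasserstein distances $W_p$, by convolving with a power of
$\sin y/y$ and expanding in a Taylor series. The analytic idea behind Lemma~\ref{lem:step} is thus
already in their work, and the fourth power that we use is the classical kernel of Jackson and
de la Vall\'ee Poussin. Their inequality compares two given distributions, so an algorithm built
on it must still fit a distribution to the moments. Here the truncated Taylor series is itself
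the estimator, which removes both the comparison inequality and the fitting step.

The remaining ingredients also have precedents. Counting eigenvalues with polynomial
approximations of a step is standard in numerical linear algebra~\cite{DPS16}. Estimating a
smoothed distribution function and then making it monotone appears in Wasserstein
deconvolution~\cite{DFM15}, and restoring monotonicity by sorting is the rearrangement method
of~\cite{CFG09}. Our contribution is to combine these ideas into a short and complete proof.

\section{Preliminaries}

A square matrix is \emph{stochastic} if each of its columns is a probability vector. Such a matrix
does not increase $\ell_1$ norms, so its eigenvalues have modulus at most $1$. Below, $M$ is an
$n\times n$ stochastic matrix with real eigenvalues $-1\le x_1\le\dots\le x_n\le1$, listed with
algebraic multiplicity. The \emph{spectral distribution} of a matrix puts mass $1/n$ on each entry
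of its list of eigenvalues. The \emph{earth mover distance} between two distributions is the
infimum of $\E|X-Y|$ over all pairs of random variables $X,Y$ with these distributions.

We describe an approximate spectrum by a nondecreasing step function $Q:(0,1)\to[-1,1]$, and
measure its error by
\[
\err(Q)=\int_0^1\bigl|Q(u)-x_{\lceil nu\rceil}\bigr|\,du .
\]
If $U$ is uniform on $(0,1)$, then $x_{\lceil nU\rceil}$ has the spectral distribution of $M$.
Hence the distribution of $Q(U)$ is within earth mover distance $\err(Q)$ of it. Also, the
averages $\widetilde x_i=n\int_{(i-1)/n}^{i/n}Q(u)\,du$ are sorted, lie in $[-1,1]$, and by the
triangle inequality satisfy
\begin{equation}\label{eq:vector}
\sum_{i=1}^n|\widetilde x_i-x_i|\le n\,\err(Q).
\end{equation}

For a polynomial $P(x)=\sum_t b_tx^t$ we write $\|P\|=\sum_t|b_t|$ and
$\overline P=\frac1n\sum_{i=1}^nP(x_i)$.

\section{Approximating the spectrum of a stochastic matrix}

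We use the access model of~\cite{CKSV18}. A query returns either a uniform index in
$\{1,\dots,n\}$ or an index drawn from a specified column of $M$. The second kind of query
performs one step of the random walk defined by $M$. Queries and comparisons of indices take unit
time.

\subsection{Approximating polynomial averages}

\algbox{\textsc{ReturnFrequencies}$(\ell,s)$}{
Run $s$ independent random walks of $\ell$ steps, each from a uniformly random start.
For $t=0,\dots,\ell$, return the fraction $\widehat m_t$ of the walks that are at their starting
point after exactly $t$ steps.}

For a polynomial $P(x)=\sum_{t=0}^{\ell}b_tx^t$, our estimate of $\overline P$ is
$\widehat P=\sum_{t=0}^{\ell}b_t\widehat m_t$.

\begin{lemma}\label{lem:walk}
Every polynomial $P$ of degree at most $\ell$ satisfies
$\E|\widehat P-\overline P|\le\|P\|/\sqrt s$.
\end{lemma}

\begin{proof}
The number $\widehat m_t$ is an average of $s$ independent $0/1$ variables with mean
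$m_t=\frac1n\Tr(M^t)=\frac1n\sum_ix_i^t$. Its variance is at most $1/s$, so
$\E|\widehat m_t-m_t|\le1/\sqrt s$. Now apply the triangle inequality to
$\widehat P-\overline P=\sum_tb_t(\widehat m_t-m_t)$.
\end{proof}

\subsection{Approximating eigenvalue counts}

Our smoothed step function and its Taylor series are
\[
\Phi(z)=\frac{3}{2\pi}\int_{-\infty}^{z}\Bigl(\frac{\sin y}{y}\Bigr)^4dy
=\sum_{r=0}^{\infty}a_rz^r .
\]
The expansion holds for every $z$, since that of $\sin y/y$ does. The constant is chosen so that
$\Phi(+\infty)=1$,\footnote{This is a classical integral. Three integrations by parts turn
$\int_{\mathbb R}y^{-4}\sin^4y\,dy$ into $\frac16\int_{\mathbb R}y^{-1}(8\sin4y-4\sin2y)\,dy$,
which equals $2\pi/3$ because $\int_{\mathbb R}y^{-1}\sin y\,dy=\pi$.} and symmetry then gives
$a_0=\Phi(0)=1/2$. Fix an integer $k\ge1$, let $J=\{-k,\dots,k-1\}$, and define
\[
P_j(x)=\sum_{r=0}^{27k}a_r\,(j-kx)^r\qquad(j\in J).
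\]
The polynomial $P_j$ stands in for the indicator of $x\le j/k$.

\begin{lemma}\label{lem:step}
We have $\|P_j\|\le e^{8k}$ for every $j\in J$, and for every $x\in[-1,1]$,
\[
\sum_{j\in J}\bigl|P_j(x)-\one[x\le j/k]\bigr|\le2 .
\]
\end{lemma}

\begin{proof}
The Taylor coefficients of $\sin y/y$ are bounded in absolute value by those of $e^y$, so the
coefficients of its fourth power are bounded by those of $e^{4y}$. Integrating term by term gives
$|a_r|\le4^r/r!$, and therefore
\begin{equation}\label{eq:major}
\sum_{r\ge0}|a_r|R^r\le e^{4R}\qquad(R\ge0).
\end{equation}
Since $\|(j-kx)^r\|=(|j|+k)^r\le(2k)^r$, the first claim is \eqref{eq:major} with $R=2k$.

For the second claim put $z_j=j-kx$, so that $|z_j|\le2k$. By \eqref{eq:major} with $R=4k$, and
because $2^3>e^2$,
\[
|P_j(x)-\Phi(z_j)|\le\sum_{r>27k}2^{-r}|a_r|(4k)^r\le2^{-27k}e^{16k}\le e^{-2k}.
\]
These errors add up to at most $2ke^{-2k}<1/2$. It remains to compare $\Phi$ with the exact step.
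By symmetry and $|\sin y|\le1$,
\[
\bigl|\Phi(z)-\one[z\ge0]\bigr|
=\frac3{2\pi}\int_{|z|}^\infty\Bigl(\frac{\sin y}{y}\Bigr)^4dy
\le\min\Bigl\{\frac12,\ \frac1{2\pi|z|^3}\Bigr\}.
\]
The points $z_j$ are spaced one apart, so for each integer $m\ge0$ at most two of them satisfy
$m\le|z_j|<m+1$. Thus
\[
\sum_{j\in J}\bigl|\Phi(z_j)-\one[z_j\ge0]\bigr|\le1+\frac1\pi\sum_{m\ge1}\frac1{m^3}<\frac32 .
\]
As $z_j\ge0$ means $x\le j/k$, adding the two bounds finishes the proof.
\end{proof}

\subsection{Approximating the spectrum from its counts}

Let $F_j=\frac1n\#\{i:x_i\le j/k\}$ for $j\in J$. The next procedure turns arbitrary real
estimates $g_j$ of these numbers into a distribution.

\algbox{\textsc{SortCounts}$(g)$}{
Clip each $g_j$, $j\in J$, to $[0,1]$ and sort the results as $h_1\le\dots\le h_{2k}$.
Set $h_0=0$ and $h_{2k+1}=1$. Return the distribution with mass $h_{i+1}-h_i$ at the point
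$-1+i/k$, for $i=0,\dots,2k$.}

The output is the distribution of $Q_g(U)$, where
\[
Q_g(u)=-1+\frac1k\sum_{j\in J}\one[g_j<u]\qquad(0<u<1),
\]
because the sum equals $i$ exactly when $h_i<u\le h_{i+1}$.

\begin{lemma}\label{lem:sort}
For every $g\in\mathbb R^J$ we have
$\err(Q_g)\le\frac1k\bigl(1+\sum_{j\in J}|g_j-F_j|\bigr)$.
\end{lemma}

\begin{proof}
First take $g=F$. Fix $u\in(0,1)$ and write $x=x_{\lceil nu\rceil}$. The inequality $F_j<u$ says
that fewer than $\lceil nu\rceil$ eigenvalues are at most $j/k$, that is, $j<kx$. This holds for
exactly $k+\lceil kx\rceil$ indices $j\in J$. So $Q_F(u)=\lceil kx\rceil/k$, and
$\err(Q_F)\le1/k$.

Replacing one $F_j$ by $g_j$ changes the function by $1/k$, and only for $u$ between $F_j$ and
$g_j$. It therefore adds at most $|g_j-F_j|/k$ to the error.
\end{proof}

\subsection{Approximating the spectrum of $M$}

\algbox{\textsc{CountAndSort}$(\eps)$}{
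\begin{enumerate}
\item Set $k=\lceil5/\eps\rceil$, $\ell=27k$ and $s=2^{30k}$. Run
\textsc{ReturnFrequencies}$(\ell,s)$.
\item For each $j\in J$, compute a rational number $g_j$ within $1/(2k)$ of $\widehat P_j$.
\item Return \textsc{SortCounts}$(g)$.
\end{enumerate}}

\begin{theorem}\label{thm:stoch}
Let $M$ be a stochastic matrix with real eigenvalues and let $0<\eps\le1$. Algorithm
\textup{\textsc{CountAndSort}} uses $\exp(O(1/\eps))$ queries and time. With probability at least
$1-e^{-5/\eps}$ we have $\err(Q_g)\le\eps$, in which case the output is within earth mover
distance $\eps$ of the spectral distribution of $M$.
\end{theorem}

\begin{proof}
Since $\sqrt s\ge e^{10k}$, Lemmas~\ref{lem:walk} and~\ref{lem:step} give
\[
\E\sum_{j\in J}|\widehat P_j-\overline P_j|\le2k\,e^{8k}e^{-10k}\le e^{-k}.
\]
By Markov's inequality, the sum is at most $1$ with probability at least
$1-e^{-k}\ge1-e^{-5/\eps}$. Averaging the second bound of Lemma~\ref{lem:step} over
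$x=x_1,\dots,x_n$ gives $\sum_j|\overline P_j-F_j|\le2$, and Step~2 ensures
$\sum_j|g_j-\widehat P_j|\le1$. So with the stated probability $\sum_j|g_j-F_j|\le4$, and
Lemma~\ref{lem:sort} yields $\err(Q_g)\le5/k\le\eps$.

Step~1 makes $s(\ell+1)=e^{O(k)}$ queries and takes $e^{O(k)}$ time. The other steps take
$\mathrm{poly}(k)$ bit operations. Indeed, $\pi a_1,\dots,\pi a_\ell$ are rationals of
$\mathrm{poly}(k)$ bits, found by multiplying out four copies of the degree $\ell$ Taylor
polynomial of $\sin y/y$ and integrating. Hence $\widehat P_j=\frac12+q_j/\pi$ for a rational
$q_j$ that we can compute exactly. As $|\widehat P_j|\le e^{8k}$, Step~2 needs only $O(k)$ digits
of $\pi$.
\end{proof}

Any constant failure probability $\delta$ can be reached within the same bounds, by multiplying
$s$ by $\lceil\delta^{-2}\rceil$.

\section{Approximating the spectrum of a graph Laplacian}

\begin{proof}[Proof of Theorem~\ref{thm:main}]
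The matrix $M=AD^{-1}$ is stochastic, and sampling from its column $v$ is the same as drawing a
uniform neighbor of $v$. Since $M=D^{1/2}(I-L)D^{-1/2}$ and $L$ is symmetric, the eigenvalues of
$M$ are the real numbers $x_i=1-\lambda_{n+1-i}$. Run \textsc{CountAndSort}$(\eps)$ on $M$, and
apply the map $x\mapsto1-x$ to the $2k+1$ points of the output. This map preserves distances, so
Theorem~\ref{thm:stoch} gives the first claim.

For the second claim, set $\widetilde\lambda_i=1-\widetilde x_{n+1-i}$, where the
$\widetilde x_i$ are the averages of $Q_g$ in \eqref{eq:vector}. Then
$\|\widetilde\lambda-\lambda\|_1\le n\,\err(Q_g)\le\eps n$. The function $Q_g$ has at most $2k$
jumps, so one pass from left to right computes all these averages in $O(n+k)$ arithmetic
operations.
\end{proof}

\end{document}
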